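\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\aug}{aug}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\title{Embeddable box spaces and extensions by amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip\medskipamount

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{claim}{Claim}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Corollary}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Khukhro proved that a semidirect product $H\rtimes G$, with $G$ residually finite and amenable, has a box space which coarsely embeds into Hilbert space provided that $H$ has one coming from characteristic subgroups. We extend this to non-split extensions, and we show that for no non-trivial $G$ can the invariance of the subgroups be dropped. In particular, having an embeddable box space passes neither to overgroups nor to subgroups of index two. We also construct embeddable box spaces for finitely generated residually finite free-by-polycyclic groups with kernel of any rank, for graph products, and for virtually compact special groups.
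\end{abstract}

\section*{Introduction}

Our subject is the class of groups having a box space which coarsely embeds into Hilbert space, and its behaviour under extensions with amenable quotient.

\begin{definition}
A \emph{chain} in a countable group $H$ is a decreasing sequence $\{N_i\}$ of normal subgroups with trivial intersection. It is a \emph{filtration} if all $N_i$ have finite index. The \emph{box space} $\Box_{\{N_i\}}H$ of a filtration is the coarse disjoint union of the groups $H/N_i$, with the quotient metrics of a proper left-invariant metric on $H$. We call it \emph{embeddable} if it coarsely embeds into Hilbert space.
\end{definition}

Arzhantseva, Guentner and \v{S}pakula \cite{AGS} found an embeddable box space of the free group of rank two. Since box spaces of non-amenable groups never have property A \cite{Roe}, this separated the two properties for spaces of bounded geometry. Khukhro \cite{Kh1} then proved that a finitely generated group $H\rtimes G$ has an embeddable box space if $G$ is residually finite and amenable and $H$ has an embeddable box space defined by characteristic subgroups. Her theorem is contained in case (i) of our first result.

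\begin{thmA}
Let $1\to H\to\Gamma\to G\to1$ be an extension with $\Gamma$ finitely generated and $G$ residually finite and amenable. Suppose that $\Box_{\{N_i\}}H$ is embeddable, where the $N_i$ are normal in $\Gamma$. Then $\Gamma$ has an embeddable box space whenever all the groups $\Gamma/N_i$ are residually finite. This holds in each of the following cases:
\begin{enumerate}[(i)]
\item the extension splits;
\item $G$ is virtually polycyclic;
\item $\varprojlim H/N_i$ has trivial centre.
\end{enumerate}
\end{thmA}

One would like to assume only that $H$ has some embeddable box space. The corresponding statements for the Haagerup property \cite{CCJJV} and for coarse embeddability of groups \cite{DG} are true. For box spaces the statement fails, whatever the quotient.

\begin{thmB}
Let $G$ be any non-trivial finitely generated residually finite group. There is a finitely generated group $H$ with an embeddable box space, and an action of $G$ on $H$, such that $H\rtimes G$ is residually finite and has no embeddable box space.

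Moreover, for every prime $p$ there is a finitely generated group with an embeddable box space which has a normal subgroup of index $p$ with no embeddable box space.
\end{thmB}

Taking $G=\Z/2\Z$ and $p=2$, we see that having an embeddable box space is not a commensurability invariant, in either direction.

The proof of Theorem A also works when the $N_i$ have infinite index in $H$. This, together with a construction for graph products, gives many new examples.

\begin{thmC}
The following groups have embeddable box spaces.
\begin{enumerate}[(i)]
\item Finitely generated residually finite groups with a free normal subgroup, of any rank, and virtually polycyclic quotient. These include surface groups, limit groups and all finitely generated free-by-cyclic groups.
\item All extensions, split or not, of a non-abelian finitely generated free group or a closed orientable hyperbolic surface group by a finitely generated residually finite amenable group.
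\item Graph products, over finite graphs, of finitely generated groups with embeddable box spaces.
\item Virtually compact special groups, and in particular all hyperbolic groups which act properly and cocompactly on a CAT(0) cube complex.
\end{enumerate}
\end{thmC}

Let us compare this with earlier work. Further embeddable box spaces of free groups were given in \cite{Kh2}. Cave, Dreesen and Khukhro \cite{CDK} treated wreath products with finitely generated abelian lamp group. Boucher \cite{Bou} treated free products of residually finite amenable groups, and asked whether a free product of groups with embeddable box spaces always has one. Theorem C(iii) answers this for finitely generated groups.

On the negative side, Arzhantseva and Tessera showed that extensions with non-amenable quotient can destroy coarse embeddability of a sequence of finite groups \cite{AT1} and of a group \cite{AT2}. Delabie and Khukhro \cite{DK} gave box spaces of a free group which neither embed nor contain expanders. Our obstruction is a relative expansion in the spirit of \cite{AT1}. It rests on a twisted spectral gap, which Qiao, Song, Wang and Zhang \cite{QSWZ} proved in a particular case for a different purpose. The new point in Theorem B is to force the obstruction into \emph{every} box space of a group, while a subgroup of finite index keeps an embeddable one.

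Theorem B contradicts the auxiliary assertions, in the arXiv versions of \cite{Kh1} and \cite{Bou}, that having an embeddable box space passes to all subgroups (\cite{Kh1} and \cite[Proposition 6]{Bou}) and to finite index overgroups (\cite[Corollary 2]{Bou}). Remark \ref{Gap} locates the gaps. The main theorems of both papers are recovered here.

\section*{Homology covers}

We begin with the construction of \cite{AGS} and \cite{Kh2}, in the form in which we need it. For a group $M$ and a prime $q$, put $M^{(q)}=[M,M]M^q$.

Let $E$ be a free group with a finite or countable basis $X$, and let $M\triangleleft E$. Let $\C$ be the Cayley graph of $E/M$, with one oriented edge from $g$ to $gx$ for each $g\in E/M$ and $x\in X$. A word $w\in E$ spells a path in $\C$ starting at $1$. Write $c(w)\in C_1(\C;\F_q)$ for the $1$-chain of this path. Since $\pi_1(\C,1)=M$ and $H_1(\C;\F_q)=M/M^{(q)}$, we have
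\begin{equation}\label{Chain}
c(ww')=c(w)+w\,c(w'),\qquad c(w)=c(w')\iff wM^{(q)}=w'M^{(q)}.
\end{equation}
Thus $\psi(w)=|\Supp c(w)|$ is a function on $E/M^{(q)}$, with $\psi(w)\leq|w|$. It is of negative type, because $\psi(w^{-1}w')$ is the Hamming distance between $c(w)$ and $c(w')$.

\begin{Lemma}\label{Short}
Let $E_0\leq E$ be generated by a subset of $X$, and suppose that $M\cap E_0$ contains no non-trivial word of length at most $k$. If $w\in E_0$ and $\psi(w)\leq k$, then $w\in uM^{(q)}$ for some $u\in E_0$ with $|u|\leq k$.
\end{Lemma}
\begin{proof}
The support of $c(w)$ consists of at most $k$ edges labelled by generators of $E_0$, so it is a forest. The boundary of $c(w)$ is the difference of the vertices $wM$ and $1$. These therefore lie in one component, and $c(w)$ is the chain of the simple path joining them. Let $u$ be the word spelled by that path and apply (\ref{Chain}).
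\end{proof}

\section*{Basics}

We shall describe embeddability by positive definite functions, which makes sense for infinite quotients too.

\begin{definition}
Let $S,T\subset H$ be finite and let $\varepsilon>0$. An \emph{$(S,T,\varepsilon)$-function} on a quotient of $H$ is a real positive definite function $\phi$ with $\phi(1)=1$, such that $\phi\geq1-\varepsilon$ on the image of $S$ and $|\phi|\leq\varepsilon$ off the image of $T$.

A chain $\{N_i\}$ is \emph{embeddable} if for all $S$ and $\varepsilon$ there is a $T$ such that $H/N_i$ carries an $(S,T,\varepsilon)$-function for all large $i$. It is \emph{cofinal} if every finite index subgroup of $H$ contains some $N_i$.
\end{definition}

The next lemma is standard; compare \cite[Chapter 11]{Roe}, \cite{DG} and \cite{QSWZ}.

\begin{Lemma}\label{Criterion}
Let $\{N_i\}$ be a chain in $H$.
\begin{enumerate}[(a)]
\item Suppose that each finite $S\subset H$ lies in a subgroup whose images in the $H/N_i$ carry, for large $i$, functions $\psi_i$ of negative type with the following properties. First, $\sup_i\psi_i(s)<\infty$ for $s\in S$. Second, for each $k$ there is a finite $T\subset H$ whose image contains $\{\psi_i\leq k\}$ for all large $i$. Then the chain is embeddable.
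\item A filtration is embeddable if and only if its box space is embeddable.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) By Schoenberg's theorem $e^{-\lambda\psi_i}$ is positive definite for $\lambda>0$, and it remains so when extended by zero to $H/N_i$. Choose $\lambda$ so that it is at least $1-\varepsilon$ on $S$, and then $k$ so that $e^{-\lambda k}\leq\varepsilon$.

(b) The box space is embeddable exactly when there are coarse embeddings $f_i$ of the $H/N_i$ into Hilbert space with common control functions. Given such $f_i$, apply (a) to
$$\psi_i(g)=\frac1{|H/N_i|}\sum_{x\in H/N_i}\|f_i(xg)-f_i(x)\|^2.$$
Conversely, let $S_k$ be the ball of radius $k\geq1$, and choose $(S_k,T_k,2^{-k})$-functions $\phi_{k,i}$ on $H/N_i$. We may do so for all $i$, by enlarging $T_k$ and using the constant function $1$ for the finitely many exceptions. Then $\psi_i=\sum_k(1-\phi_{k,i})$ is of negative type. It satisfies $\psi_i(g)\leq2|g|+1$, and $\psi_i\geq k/2$ off the image of $T_1\cup\dots\cup T_k$. Writing $\psi_i(x^{-1}y)=\|f_i(x)-f_i(y)\|^2$ gives the required maps.
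\end{proof}

\begin{Corollary}\label{Free}
If $\{M_i\}$ is a filtration of a free group $E$ of at most countable rank, then $\{M_i^{(q)}\}$ is an embeddable chain.
\end{Corollary}
\begin{proof}
A finite set $S$ lies in a subgroup $E_0$ generated by finitely many basis elements. By Lemma \ref{Short}, the functions $|\Supp c(w)|$ on the images of $E_0$ satisfy Lemma \ref{Criterion}(a).
\end{proof}

\section*{Extensions}

The first step in the next proof is the F{\o}lner averaging familiar from \cite{CCJJV} and \cite{DG}. The second step passes from amenable quotients to finite ones. Families of amenable quotients were used in place of box spaces in \cite{Orz}, in connection with fibred embeddings.

\begin{Thm}\label{Ext}
Let $\Gamma$ be finitely generated, let $H\triangleleft\Gamma$, and let $\{N_i\}$ be an embeddable chain in $H$. Suppose that each $N_i$ is normal in $\Gamma$ and that each $\Gamma/N_i$ is amenable and residually finite. Then $\Gamma$ has an embeddable filtration $\{K_i\}$ with $K_i\geq N_i$.

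If the $N_i$ are characteristic in $\Gamma$, the $K_i$ can be taken characteristic. If $\{N_i\}$ is cofinal in $\Gamma$, then $\{K_i\}$ can at the same time be taken cofinal.
\end{Thm}
\begin{proof}
We first show that $\{N_i\}$ is embeddable as a chain in $\Gamma$. Let $S\subset\Gamma$ be finite and let $0<\varepsilon<1$. As $\Gamma/H$ is amenable, there is a finite set $D\subset\Gamma$ which maps injectively onto a set $\bar D\subset\Gamma/H$ with $|s\bar D\cap\bar D|\geq(1-\varepsilon)|D|$ for $s\in S$. Put $S'=H\cap D^{-1}SD$. There is a finite $T\subset H$ such that $H/N_i$ carries an $(S',T,\varepsilon)$-function $\phi$ for large $i$. Extend $\phi$ by zero to $\Gamma/N_i$ and set
$$\Phi(g)=\frac1{|D|}\sum_{d,d'\in D}\phi(d^{-1}gd').$$
If $\phi=\langle\pi(\cdot)\eta,\eta\rangle$, then $\Phi$ is the coefficient of the vector $|D|^{-1/2}\sum_d\pi(d)\eta$, so it is positive definite. For each $d'$, at most one $d$ satisfies $d^{-1}gd'\in H/N_i$. Hence $\Phi(1)=1$, $\Phi\geq(1-\varepsilon)^2$ on $S$, and $|\Phi|\leq\varepsilon$ off the image of $DTD^{-1}$. This proves the first step.

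Now exhaust $\Gamma$ by finite sets $S_1\subset S_2\subset\cdots$ containing $1$. By the first step there are finite sets $T_k\subset\Gamma$ and indices $i_k\geq k$ such that $\Gamma/N_i$ carries an $(S_k,T_k,1/k)$-function for $i\geq i_k$. Multiply this function by $g\mapsto|gD'\cap D'|/|D'|$, for a suitable F{\o}lner set $D'$ of $\Gamma/N_i$. The result is a finitely supported $(S_k,T_k,2/k)$-function $\phi_{k,i}$.

For fixed $i$, only finitely many $k$ satisfy $i_k\leq i$. Let $Y_i\subset\Gamma/N_i$ be the finite set formed by the supports of the corresponding $\phi_{k,i}$ and the image of $S_i$. Using residual finiteness, choose inductively finite index normal subgroups $K_i$ with $N_i\leq K_i\leq K_{i-1}$, such that $Y_i$ injects into $\Gamma/K_i$. The intersection of the $K_i$ is trivial, since $K_i\cap S_i\subset N_i$.

Being finitely supported and positive definite, $\phi_{k,i}$ is a positive element of the reduced $C^*$-algebra of $\Gamma/N_i$. By amenability this is also the full $C^*$-algebra. So the image of $\phi_{k,i}$ in the group algebra of $\Gamma/K_i$ is positive, that is, it is a positive definite function. This function agrees with $\phi_{k,i}$ on the image of $Y_i$ and vanishes elsewhere, so it is an $(S_k,T_k,2/k)$-function. Thus $\{K_i\}$ is embeddable.

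At each stage we may replace $K_i/N_i$ by any smaller finite index normal subgroup of $\Gamma/N_i$. For cofinality, enumerate the finite index subgroups of $\Gamma$, and take $K_i$ inside those of the first $i$ which contain $N_i$. Since $\Gamma/N_i$ is finitely generated, we can also take $K_i/N_i$ characteristic in it. Then $K_i$ is characteristic in $\Gamma$ if $N_i$ is.
\end{proof}

\begin{proof}[Proof of Theorem A]
The groups $\Gamma/N_i$ are finite-by-amenable, hence amenable, so the first assertion follows from Theorem \ref{Ext} and Lemma \ref{Criterion}(b). In case (i), $\Gamma/N_i$ contains $G$ with finite index. In case (ii), it is virtually polycyclic. Either way it is residually finite.

In case (iii), fix $i$. By compactness there is a $j\geq i$ such that the centre of $H/N_j$ has trivial image in $H/N_i$. The kernel $K$ of the conjugation action of $\Gamma$ on $H/N_j$ then has finite index, and $K\cap H\leq N_i$. So $H/N_i$ injects into the finite group $\Gamma/KN_i$. The remaining elements of $\Gamma/N_i$ survive in finite quotients of $G$.
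\end{proof}

Although commensurability does not preserve the existence of an embeddable filtration, it does preserve the existence of a cofinal one.

\begin{Prop}\label{Cofinal}
Among finitely generated groups, having a cofinal embeddable filtration passes to retracts, to subgroups of finite index and to overgroups of finite index.
\end{Prop}
\begin{proof}
Let $\{K_i\}$ be a cofinal embeddable filtration of $\Gamma$, and let $H$ be a retract or a finite index subgroup. Then $H$ is closed in the profinite topology of $\Gamma$, and this induces the full profinite topology on $H$. So $\{H\cap K_i\}$ is cofinal in $H$. For a finite $T\subset\Gamma$ we have $T\cap HK_i=T\cap H$ when $i$ is large. Hence, for $S\subset H$, an $(S,T,\varepsilon)$-function on $\Gamma/K_i$ restricts to an $(S,T\cap H,\varepsilon)$-function on $H/(H\cap K_i)$.

Conversely, let $H$ have finite index in $\Gamma$, and let $\{N_i\}$ be a cofinal embeddable filtration of $H$. By the first part we may assume $H\triangleleft\Gamma$. Let $D$ be a transversal and put $N_i^*=\bigcap_{d\in D}d^{-1}N_id$. Given $S\subset H$ and $0<\varepsilon<1$, choose $T$ so that $H/N_i$ carries a $(\bigcup_d dSd^{-1},T,\varepsilon)$-function $\phi$ for large $i$. The function
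$$\Phi(h)=\prod_{d\in D}\phi(dhd^{-1})$$
on $H/N_i^*$ is positive definite, and is at least $1-|D|\varepsilon$ on $S$.

Suppose $|\Phi(h)|>\varepsilon$. Then for each $d$ we have $h\in\tau_d\,d^{-1}N_id$ with $\tau_d\in T^*=\bigcup_{d'}d'^{-1}Td'$. Fix a finite index normal subgroup $U$ of $\Gamma$ such that $T^*$ injects into $\Gamma/U$. By cofinality $N_i\leq U$ for large $i$, and then all the $\tau_d$ are equal. Hence $h\in T^*N_i^*$. So $\{N_i^*\}$ is embeddable in $H$, and Theorem \ref{Ext} finishes the proof.
\end{proof}

\section*{Applications}

We first use Theorem \ref{Ext} with subgroups $N_i$ of possibly infinite index.

\begin{Thm}\label{Poly}
Let $\Gamma$ be a finitely generated residually finite group with a free normal subgroup $E$ such that $\Gamma/E$ is virtually polycyclic. Then $\Gamma$ has a cofinal embeddable filtration. If $\Gamma/E$ is virtually nilpotent, its terms can be taken characteristic.
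\end{Thm}
\begin{proof}
Let $\Gamma_i$ be the intersection of the subgroups of index at most $i$ in $\Gamma$. Put $M_i=E\cap\Gamma_i$ and $N_i=M_i^{(2)}$. By Corollary \ref{Free}, $\{N_i\}$ is an embeddable chain in $E$, and it is cofinal in $\Gamma$. The group $\Gamma/N_i$ is a finitely generated extension of the abelian group $M_i/N_i$ by the virtually polycyclic group $\Gamma/M_i$. Every such group is amenable, and is residually finite by the theorem of Jategaonkar and Roseblade \cite{Jat,Ros}. So Theorem \ref{Ext} applies.

If $\Gamma/E$ is virtually nilpotent, then $E$ contains a term of the lower central series of some $\Gamma_j$. This term is free and characteristic in $\Gamma$, with virtually nilpotent quotient. Using it in place of $E$ makes all the $N_i$ characteristic.
\end{proof}

\begin{proof}[Proof of Theorem C(i) and (ii)]
The general statement in (i) is Theorem \ref{Poly}. Hyperbolic surface groups are residually finite with free commutator subgroup, and the other surface groups are virtually abelian. Limit groups are residually finite and free-by-nilpotent \cite{Koc}. Finitely generated free-by-cyclic groups are residually finite \cite{Bau}.

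The kernels in (ii) have cofinal characteristic embeddable filtrations by Theorem \ref{Poly}. Their profinite completions have trivial centre \cite{And}, so Theorem A(iii) applies.
\end{proof}

\begin{Remark}
In the same way, Khukhro's theorem now applies whenever $H$ is a limit group or a finitely generated free-by-cyclic group.
\end{Remark}

We turn to graph products. Let $\Lambda$ be a finite graph with a group $G_v$ at each vertex. The \emph{graph product} is the free product of the $G_v$, modulo the relations that groups at adjacent vertices commute.

\begin{Thm}\label{Graph}
Let $A$ be a graph product of finitely generated groups $G_v$, each with an embeddable filtration. Then $A$ has an embeddable filtration, which can be taken cofinal if the given ones are cofinal.
\end{Thm}
\begin{proof}
Give $A$ the word length coming from finite generating sets of the $G_v$. For a set $\Theta$ of vertices and a quotient $Q$ of $A$, let $Q_\Theta$ be the subgroup generated by the images of the $G_v$ with $v\in\Theta$.

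Call a finite index normal subgroup of $A$ \emph{admissible} if it contains a term of the filtration of each $G_v$. Admissible subgroups are closed under finite intersections. Their intersection is trivial, by the normal form theorem and the residual finiteness of graph products of finite groups \cite{Gre}. If the given filtrations are cofinal, every finite index normal subgroup is admissible.

A \emph{partition system} on a finite group $Q$ is a finite measure on the set of partitions of $Q$, invariant under left translation. For $U\subset Q$, let $\sigma(U)$ be the measure of the set of partitions in which the cell of $1$ misses $U$. Then $\sigma(\{g^{-1}h\})$ is the measure of the set of partitions separating $g$ from $h$. So $g\mapsto\sigma(\{g\})$ is subadditive and of negative type.

\begin{claim}
There are a constant $b$ and a function $f$ with the following property. For each admissible $W$ and each $k_0\geq1$, there are an admissible $N\leq W$ and a partition system on $Q=A/N$ such that
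\begin{enumerate}[(a)]
\item $\sigma(\{s\})\leq b$ for every generator $s$;
\item for every $\Theta$ and every $k\leq k_0$, each coset $U=gQ_\Theta$ with $\sigma(U)\leq k$ contains an element of length at most $f(k)$.
\end{enumerate}
\end{claim}

Granting the claim, enumerate the admissible subgroups as $W_1,W_2,\dots$, and choose $N_i\leq N_{i-1}\cap W_i$ with $k_0=i$. The case $\Theta=\emptyset$ and Lemma \ref{Criterion}(a) show that $\{N_i\}$ is embeddable.

We prove the claim by induction on the number of vertices, the empty graph being trivial. Fix a vertex $t$ with link $\Theta_0$, and let $A'$ be the graph product over the other vertices. Let $Q'=A'/N'$ be given by the claim for $W\cap A'$ and $k_0$, with data $b'$ and $f'$. Let $P$ be the quotient of $G_t$ by a term of its filtration which lies in $W$.

A finite subset of Hilbert space embeds isometrically into $\ell^1$, so its metric is a non-negative combination of cut metrics. After averaging over $P$, we get a left-invariant measure $\nu$ on the set of subsets of $P$ such that
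$$\rho_-(|g^{-1}h|)\leq\nu\{O\subset P: O\text{ separates }g\text{ from }h\}\leq\rho_+(|g^{-1}h|).$$
Here $\rho_\pm$ are control functions for the box space of $G_t$, and do not depend on $P$.

\emph{The quotient.} Let $X=Q'/Q'_{\Theta_0}$, with base coset $x_0$. Let $E$ be the free product of copies $P_x$ of $P$ over $x\in X$. The group $Q'$ acts on $E$ by permuting the factors, and
$$E\rtimes Q'=Q'*_{Q'_{\Theta_0}}(Q'_{\Theta_0}\times P_{x_0}).$$
So $A$ maps onto $E\rtimes Q'$. The kernel is normally generated by $N'$ and $\ker(G_t\to P)$, and therefore lies in $W$.

Choose a fully invariant finite index subgroup $M\leq E$ which lies in the image of $W$ and contains no non-trivial element of at most $2k_0$ syllables. (Intersect the kernels of all homomorphisms from $E$ to a suitable finite group.) Put
$$\bar E=E/M^{(2)},\qquad Q=\bar E\rtimes Q'.$$
The kernel $N$ of $A\to Q$ is admissible and lies in $W$. For $Y\subset X$, let $E_Y$ be generated by the $P_x$ with $x\in Y$, and let $\bar E_Y$ be its image in $\bar E$. We shall need that
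\begin{equation}\label{Retract}
\text{an element of }E_YM\text{ with at most }k_0\text{ syllables lies in }E_Y.
\end{equation}
Indeed, let $w$ be such an element and let $r:E\to E_Y$ be the retraction killing the other factors. As $M$ is fully invariant, $r(w)^{-1}w\in M$. This element has at most $2k_0$ syllables, so it is trivial.

\emph{The partitions.} Let $\C$ be the bipartite graph whose vertices are the elements $g\in E/M$ and the cosets $gP_x$, with an edge of \emph{type} $x$ from $g$ to $gP_x$. It is the quotient of the Bass--Serre tree of $E$ by the free action of $M$, so $\pi_1(\C,1)=M$. Each $w\in E$ spells a path from $1$, with two edges per syllable. Its chain $c(w)\in C_1(\C;\F_2)$ satisfies (\ref{Chain}) with $q=2$. The edges at a coset vertex are identified with $P$ up to left translation, so $\nu$ gives a measure on sets of such edges.

For $C\subset Q'$, let $X(C)$ be the set of cosets $x\in X$ which meet $C$. Writing the elements of $Q$ as pairs $(w,a)$, we take three families of partitions.
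\begin{enumerate}[1.]
\item For each edge $e$ of $\C$, with weight $1$: the partition by the coefficient of $e$ in $c(w)$.
\item For each set $O$ of edges at a coset vertex, with weight $\nu(O)$: the partition by the parity of $|O\cap\Supp c(w)|$.
\item For each partition of $Q'$, with its given weight: the partition into the sets $w\bar E_{X(C)}\times C$, where $w\in\bar E$ and $C$ is a cell.
\end{enumerate}
The group $Q$ acts on $\C$, and left translation by $g=(w_1,a_1)$ replaces $c(w)$ by $c(w_1)+g\,c(w)$. So the first two families are invariant. The third is invariant because $a_1X(C)=X(a_1C)$.

A generator of $A'$ is separated from $1$ only by the third family. A generator of $G_t$ is never separated from $1$ by the third family, since $1\in x_0$. So (a) holds with $b=\max\{b',2+\rho_+(1)\}$.

\emph{Proof of (b).} We can write $U=w\bar E_Y\times U'$, where $U'$ is a coset of $Q'_{\Theta\setminus\{t\}}$. Here $Y=X(U')$ if $t\in\Theta$, and $Y=\emptyset$ otherwise. Let $Z$ be the connected subgraph of $\C$ reached from the vertex $wM$ along edges with type in $Y$. All elements of $w\bar E_Y$ have the same chain outside $Z$. By the first family, this chain has at most $k$ edges.

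Contract $Z$ to a point. The resulting graph has no simple cycle of length at most $k_0$. A cycle avoiding the point would spell a short non-trivial element of $M$. A cycle through it would spell a short element of $E_YM$ whose first syllable is not in $E_Y$, contrary to (\ref{Retract}).

As in Lemma \ref{Short}, the part of $c(w)$ outside $Z$ is therefore a simple path from $1$ to $Z$. It spells a word $u=g_1\cdots g_m$ with $m\leq k$ and $g_j\in P_{x_j}$. The difference $c(w)-c(u)$ is supported in the connected graph $Z$, so it is the chain of a path in $Z$ from $uM$ to $wM$. Hence $w\bar E_Y=u\bar E_Y$.

The second family, at the coset vertices of this simple path, gives $\rho_-(|g_j|)\leq k$. So $|g_j|\leq\ell(k)$ in $P$, where $\ell$ depends only on $\rho_-$.

Finally, consider a partition of $Q'$ in which the cell $C$ of $1$ misses $U'$ or misses some $x_j$. Then $\bar E_{X(C)}\times C$ misses $U$. In the first case this is clear. In the second, the chains of elements of $\bar E_{X(C)}$ have no edge of type $x_j$, whereas those of elements of $w\bar E_Y$ all do. So $\sigma(U')\leq k$ and $\sigma(x_j)\leq k$ in $Q'$. By induction there are $a_0\in U'$ and $a_j\in x_j$ of length at most $f'(k)$. Since $P_{x_j}=a_jP_{x_0}a_j^{-1}$, the element $(u,a_0)\in U$ has length at most
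$$f(k)=k\bigl(2f'(k)+\ell(k)\bigr)+f'(k).$$
This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem C(iii) and (iv)]
Part (iii) is Theorem \ref{Graph}. The group $\Z$ has a cofinal embeddable filtration by Theorem \ref{Poly}, and hence so does every finitely generated right-angled Artin group. By Haglund and Wise \cite{HW}, the fundamental group of a compact special cube complex has a finite index subgroup which is a retract of a finite index subgroup of such a group. Now apply Proposition \ref{Cofinal}. Hyperbolic groups acting properly and cocompactly on a CAT(0) cube complex are virtually compact special by Agol's theorem \cite{Ago}.
\end{proof}

\section*{A counterexample}

We shall build a group $L$ with an embeddable filtration and a homomorphism $\chi:L\to\F_p$, and then an extension whose box spaces all have to detect $\chi$. Detecting $\chi$ will produce elements which are far from the identity in the word metric, but close to it in every Hilbert space.

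Fix distinct primes $p$ and $q$. Let $\Delta(m)$ be the principal congruence subgroup of level $m$ in $SL(2,\Z)$. The group $F=\Delta(4p)$ is non-abelian and free, with a finite basis $X$. Define
$$\theta:F\to\F_p,\quad\theta(g)=\frac{g_{12}}{4p}\bmod p,\qquad M_n=\Delta(4pq^n),\qquad Q_n=F/M_n^{(q)}.$$
The map $\theta$ is a homomorphism. It is non-zero on $M_n^{(q)}$, which contains the upper unipotent matrix with entry $4pq^{n+1}$. Also $M_n\cap\ker\theta\geq\Delta(4p^2q^n)$.

By Selberg's theorem (see \cite[Chapter 4]{Lub}), the congruence quotients of $F$ are expanders. That is, there is a $\kappa>0$ such that every function $u$ of mean zero on such a quotient satisfies
\begin{equation}\label{Selberg}
\sum_{s\in X}\|u(\cdot\,s)-u\|^2\geq\kappa^2\|u\|^2.
\end{equation}
An estimate of the following kind, with $p=3$ and $q=2$, is proved in \cite{QSWZ}.

\begin{Lemma}\label{Twist}
Let $\omega\neq1$ be a $p$th root of unity. For every $n$, every unitary representation $\rho$ of $Q_n$ and every vector $u$,
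$$\sum_{s\in X}\|\rho(s)u-\omega^{\theta(s)}u\|^2\geq(\kappa/q)^2\|u\|^2.$$
\end{Lemma}
\begin{proof}
It suffices to treat the right regular representation. This is the orthogonal sum of the invariant subspaces $\{u:u(mg)=\lambda(m)u(g)\text{ for }m\in M_n\}$, where $\lambda$ runs over the characters of $M_n/M_n^{(q)}$. So let $u$ lie in one of these, and use normalised counting measures.

The map $\beta(re^{i\alpha})=re^{iq\alpha}$ on $\mathbb{C}$ is multiplicative and $q$-Lipschitz. Since $\lambda^q=1$, the function $\beta\circ u$ is $M_n$-invariant. Hence $u'(g)=\omega^{-q\theta(g)}\beta(u(g))$ is a function on the congruence quotient $F/(M_n\cap\ker\theta)$. It has mean zero on each coset of $M_n$, because $\theta(M_n)=\F_p$ and $\omega^q\neq1$. Moreover $|u'|=|u|$, and
$$|u'(gs)-u'(g)|\leq q\,|u(gs)-\omega^{\theta(s)}u(g)|.$$
Now apply (\ref{Selberg}) to $u'$.
\end{proof}

Let $R=\F_p[F]$ and let $I$ be its augmentation ideal. As a left $R$-module, $I$ is generated by the elements $d_s=s-1$ with $s\in X$. The linear map
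$$\chi:I\to\F_p,\qquad\chi\Bigl(\sum a_gg\Bigr)=\sum a_g\theta(g)$$
is $F$-invariant, since $\sum a_g=0$. Put
$$J_n=\ker(R\to\F_p[Q_n])\subset I,\qquad J_n^0=J_n\cap\ker\chi.$$
Choose $\zeta_n\in J_n$ with $\chi(\zeta_n)=1$, for instance $g-1$ with $g\in M_n^{(q)}$ and $\theta(g)=1$. Then $(f-1)\zeta_n\in J_n^0$ for all $f\in F$. So $\zeta_n$ is central of order $p$ in $(I/J_n^0)\rtimes F$.

\begin{Lemma}\label{Bounded}
There is a constant $c_0$, independent of $n$, with the following property. Let $\pi$ be a unitary representation of $(I/J_n^0)\rtimes F$, and let $\eta$ be a vector moved at most $\delta$ by all $s\in X$ and all $d_s$. Then $\|\pi(\zeta_n)\eta-\eta\|\leq c_0\delta$.
\end{Lemma}
\begin{proof}
Decompose $\eta=\sum_\omega\eta_\omega$ according to the eigenvalues of $\pi(\zeta_n)$. As $\zeta_n$ is central, each $\eta_\omega$ is also moved at most $\delta$ by all $s$ and $d_s$. Fix $\omega\neq1$.

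For a function $y:Q_n\to\F_p$, define
$$\lambda_y\Bigl(\sum a_gg\Bigr)=\omega^{\sum a_g(\theta(g)-y(g))}.$$
These are exactly the characters of $I/J_n^0$ taking the value $\omega$ at $\zeta_n$. Each occurs $p$ times, since $\lambda_y=\lambda_{y'}$ if and only if $y-y'$ is constant. Let $P_y$ be the spectral projection of $\lambda_y$, and put $h(y)=\|P_y\eta_\omega\|$. Then $\sum_yh(y)^2=p\|\eta_\omega\|^2$.

Write $y^s(g)=y(sg)$. Then $\lambda_{y^s}(v)=\lambda_y(sv)$ for $v\in I$, so $\pi(s)P_{y^s}=P_y\pi(s)$ and $h(y^s)=\|P_y\pi(s)\eta_\omega\|$. Almost invariance of $\eta_\omega$ under $s$ and $d_s$ gives, respectively,
\begin{equation}\label{Two}
\sum_y|h(y^s)-h(y)|^2\leq p\delta^2,\qquad\sum_y|\lambda_y(d_s)-1|^2h(y)^2\leq p\delta^2.
\end{equation}
Let $\rho$ be the permutation representation of $Q_n$ given by $(\rho(s)u)(y)=u(y^s)$, and take $u(y)=\omega^{y(1)}h(y)$. Since $\lambda_y(d_s)=\omega^{\theta(s)-y(s)+y(1)}$, we have
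$$|(\rho(s)u)(y)-\omega^{\theta(s)}u(y)|=|h(y^s)-\lambda_y(d_s)h(y)|.$$
By (\ref{Two}), $\|\rho(s)u-\omega^{\theta(s)}u\|\leq2\sqrt p\,\delta$. Lemma \ref{Twist} now gives $\|\eta_\omega\|\leq2q\sqrt{|X|}\,\delta/\kappa$. Summing over $\omega\neq1$, we may take $c_0=4pq\sqrt{|X|}/\kappa$.
\end{proof}

Next we enlarge $I\rtimes F$ so that every finite quotient kills some $J_n^0$. The device is modelled on P.~Hall's centre-by-metabelian groups \cite{Hal}.

Each $J_n^0$ is a finitely generated $R$-module, because $J_n^0\rtimes F$ has finite index in the finitely generated group $I\rtimes F$. List finitely many generators of $J_1^0$, then of $J_2^0$, and so on, as $w_0,w_1,w_2,\dots$. Define $\xi_0=0$, and $\xi_j=w_l$ when $j\in\Z$ is an odd multiple of $2^l$. Then all $\xi_j$ lie in $\ker\chi$, and the following hold.
\begin{enumerate}[(P1)]
\item For each $n$, the sequence $\xi_j$ modulo $J_n$ is periodic, with period a power of $2$. This is because almost all $w_l$ lie in $J_n$.
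\item For each $m\geq1$, the elements $\xi_j$ with $j\in m\Z$ generate a submodule containing some $J_n^0$. This is because they include almost all $w_l$.
\end{enumerate}

Let $V=I\oplus\bigoplus_{j\in\Z}Re_j$, where each $Re_j$ is free of rank one. Define $R$-linear automorphisms $t$ and $x$ of $V$, both the identity on $I$, by
$$te_j=e_{j+1},\qquad xe_j=e_j+\xi_j.$$
The conjugates of $x$ by powers of $t$ commute, and $x^p=1$. So we have an action of the lamplighter group $B=(\Z/p\Z)\wr\Z$, which is amenable and residually finite. Set
$$L=V\rtimes(F\times B).$$
This group is generated by $X$, $t$, $x$, $e_0$ and the $d_s$. Since $\chi(\xi_j)=0$, the map $\chi$ extends to a homomorphism $L\to\F_p$ vanishing on $F\times B$ and on all $Re_j$. Let $L_0$ be its kernel.

\begin{Lemma}\label{Kill}
Every finite index normal subgroup $K$ of $L_0$ contains some $J_n^0$.
\end{Lemma}
\begin{proof}
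The subgroup $K\cap V$ is invariant under $F\times B$, and $t^m\in K$ for some $m\geq1$. For $j\in m\Z$, the commutator $e_j-e_0$ of $t^j$ and $e_0$ lies in $K$. Hence so does $(x-1)(e_j-e_0)=\xi_j$. Now use (P2).
\end{proof}

\begin{Prop}\label{Good}
The group $L$ has an embeddable filtration.
\end{Prop}
\begin{proof}
By (P1), choose powers of two $m_1<m_2<\cdots$ such that $m_n$ is a period of $\xi$ modulo $J_n$. As $J_n$ is a two-sided ideal, the action of $F\times B$ descends to the finite quotient
$$V_n=I/J_n\oplus\bigoplus_{j\in\Z/m_n\Z}(R/J_n)e_j$$
of $V$. Let $N_n$ be the kernel of $L\to V_n\rtimes(Q_n\times B)$. The $N_n$ form a chain in the normal subgroup $V\rtimes F$. Each $L/N_n$ contains $B$ with finite index, so it is amenable and residually finite. By Theorem \ref{Ext}, it suffices to show that this chain is embeddable in $V\rtimes F$. We use the walls for wreath products from \cite{CSV}, as in \cite{CDK}.

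A finite subset of $V\rtimes F$ lies in $H_r=(I\oplus\bigoplus_{|j|\leq r}Re_j)\rtimes F$ for some $r$. When $m_n>2r$, the image of $H_r$ modulo $N_n$ is a subgroup of $\F_p^{2r+2}\wr Q_n$. It consists of the pairs $(v,g)$ in which the first coordinate of $v:Q_n\to\F_p^{2r+2}$ has sum zero.

For an edge $e$ of the Cayley graph of $F/M_n$, let $c_e(g)\in\F_q$ be the coefficient of $e$ in $c(g)$. Declare $(v,g)\sim_e(v',g')$ if $c_e(g)=c_e(g')$ and $v-v'$ is supported on $\{h\in Q_n:c_e(h)=c_e(g)\}$. These are equivalence relations, and by (\ref{Chain}) left translation permutes them. So the number of them which separate $(v,g)$ from the identity is a function of negative type. This number is
$$\psi_n(v,g)=\Bigl|\bigcup_{h\in\{g\}\cup\Supp v}\Supp c(h)\Bigr|.$$
On each fixed element of $H_r$ it is bounded independently of $n$.

Suppose that $\psi_n(v,g)\leq k$, with $n$ large in terms of $k$. By Lemma \ref{Short}, $g$ and $\Supp v$ lie in the image of the ball of radius $k$ in $F$. So $(v,g)$ lifts to an element $(\tilde v,\tilde g)\in H_r$ with $\tilde g$ and $\Supp\tilde v$ in that ball. There are only finitely many such elements, so Lemma \ref{Criterion}(a) applies.
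\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\bar G$ be a non-trivial finite quotient of $G$, and construct $L$ for a prime $p$ dividing $|\bar G|$. Regard $\F_p[\bar G]$ as an additive group, with augmentation $\aug$, and put
$$H=\{(l,z)\in L\times\F_p[\bar G]:\chi(l)=\aug(z)\}.$$
Identify $L$ with the subgroup of pairs $(l,\chi(l)1_{\bar G})$. Then $H$ is the direct product of $L$ and the finite group $\ker(\aug)$. So $H$ is finitely generated, and it has an embeddable box space by Proposition \ref{Good} and Theorem A.

Let $G$ act on $H$ by $g(l,z)=(l,\bar gz)$, and put $\Gamma=H\rtimes G$. This is a subgroup of $L\times(\F_p[\bar G]\rtimes G)$, so it is residually finite.

Suppose that $\{K_i\}$ is an embeddable filtration of $\Gamma$. By Lemma \ref{Kill}, $K_i$ contains $J_{n_i}^0$ for some $n_i$. Let $\gamma_i=(\zeta_{n_i},1_{\bar G})\in L$. Take $S=X\cup\{d_s:s\in X\}\subset L$ and $\varepsilon<1/(1+c_0^2)$. There is a finite set $T$ such that $\Gamma/K_i$ carries an $(S,T,\varepsilon)$-function $\phi_i$ for large $i$.

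Write $\phi_i=\langle\pi(\cdot)\eta,\eta\rangle$ with $\eta$ a unit vector. The restriction of $\pi$ to $I\rtimes F$ is trivial on $J_{n_i}^0$, so Lemma \ref{Bounded} applies with $\delta=\sqrt{2\varepsilon}$. It gives
$$\phi_i(\gamma_i)\geq1-c_0^2\varepsilon>\varepsilon.$$
Hence $\gamma_i\in TK_i$. So there is a single $\gamma\in T$ with $\gamma\in\gamma_iK_i$ for infinitely many $i$.

With the convention $[a,b]=aba^{-1}b^{-1}$, we have
$$[f,\gamma_i]\in J_{n_i}^0\subset K_i\quad(f\in F),\qquad[g,\gamma_i]=(1,\bar g-1_{\bar G})\quad(g\in G).$$
Since the $K_i$ decrease to the trivial group, it follows that
\begin{equation}\label{Comm}
[f,\gamma]=1\quad(f\in F),\qquad[g,\gamma]=(1,\bar g-1_{\bar G})\quad(g\in G).
\end{equation}
Write $\gamma=(l,z)g_0$ with $(l,z)\in H$ and $g_0\in G$.

The first identity in (\ref{Comm}) says that $l$ centralises $F$ in $L$. The group $F$ has trivial centre, and it fixes no non-zero vector of $V$, which is a submodule of a free $R$-module. So $l\in B$, and $\chi(l)=0$.

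The second identity gives $\bar gz-z=\bar g-1_{\bar G}$ for all $g$. So $z-1_{\bar G}$ is a multiple of the sum of all elements of $\bar G$. As $p$ divides $|\bar G|$, we get $\aug(z)=1$. This contradicts $\aug(z)=\chi(l)$, and proves the first assertion.

For the second assertion, take $G=\bar G=\Z/p\Z$. Then $L_0$ is a normal subgroup of finite index in $\Gamma$, and $\Gamma$ acts on it through the conjugation action of $L$. Let $K$ be a finite index normal subgroup of $L_0$, and choose $n$ with $J_n^0\leq K$. The element $\zeta_n$ commutes with $V$ and with $B$, and it commutes with $F$ modulo $J_n^0$. So it acts trivially on $L_0/J_n^0$ and normalises $K$. Since $L=L_0\langle\zeta_n\rangle$, the subgroup $K$ is normal in $L$, and hence in $\Gamma$.

By Theorem A, an embeddable box space of $L_0$ would therefore give one of $\Gamma$. So $L_0$, which is normal of index $p$ in $L$, has none.
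\end{proof}

\begin{Remark}\label{Gap}
For $H\leq\Gamma$ and $K\triangleleft\Gamma$, the metric which $H/(H\cap K)$ inherits from $\Gamma/K$ can be much smaller than its own quotient metric. This happens when short elements of $\Gamma\setminus H$ lie in $HK$, and it is the gap in the arguments for subgroups mentioned in the introduction. The gap for overgroups is that a filtration of a finite index subgroup need not consist of subgroups normal in the whole group. Proposition \ref{Cofinal} repairs both for finite index and cofinal filtrations.
\end{Remark}

\begin{Remark}
We leave two questions open. We do not know whether, in Theorem A, residual finiteness of the groups $\Gamma/N_i$ can be weakened to that of $\Gamma$. Nor do we know whether having a \emph{cofinal} embeddable filtration passes from $H$ to $H\rtimes G$ when $G$ is infinite, amenable and residually finite. For finite $G$ this is Proposition \ref{Cofinal}.
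\end{Remark}

\end{document}
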